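\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\len}{\operatorname{length}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{de}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{mainA}{Theorem \ref{main}}
\newtheorem*{mainB}{Theorem \ref{preproj}}
\renewcommand{\thethm}{(\thesection.\arabic{thm})}

\begin{document}

\title[The fixed ring of a twisted Calabi-Yau algebra]{The global dimension of the fixed ring of a twisted Calabi-Yau algebra}
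\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a noetherian graded twisted Calabi-Yau algebra $B$. Under assumptions on the idempotents of $B$ and on the simple $B^G$-modules, Weispfenning proved that three conditions are equivalent: $B^G$ and $B$ have the same global dimension, $B^G$ is twisted Calabi-Yau, and $B$ is projective over $B^G$. We give a short proof by dimension shifting along one exact sequence. It uses no spectral sequences, local cohomology, noncommutative projective schemes or $\chi$-condition. The additional assumptions turn out to be unnecessary, so the theorem applies to the preprojective algebras of all extended Dynkin quivers.
\end{abstract}

\maketitle

\section{Introduction}

The Chevalley-Shephard-Todd Theorem characterizes the finite linear groups in characteristic $0$ whose invariants form a polynomial ring: they are the groups generated by pseudo-reflections. One part of this theory makes no mention of reflections. It says that the fixed ring is regular exactly when the polynomial ring is free over it. Kirkman, Kuzmanovich and Zhang carried this part over to noetherian Artin-Schelter regular algebras in \cite[Lemmas 1.10 and 1.11]{KKZ08}. For these connected algebras, a fixed ring of finite global dimension is automatically Artin-Schelter regular of the same dimension.

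Weispfenning \cite{Wei18} took up the non-connected case, in which graded twisted Calabi-Yau algebras play the role of polynomial rings and preprojective algebras are the basic examples. He found that the global dimension of the fixed ring can be finite and yet too large, and that the algebra can be projective over its fixed ring without being free (\cite[Examples 4.3 and 4.2]{Wei18}). His main theorem identifies the equivalence which survives. The purpose of this paper is to give a simpler proof of it, in the following stronger form.

\begin{mainA}
Let $B$ be a noetherian, locally finite, $\NN$-graded twisted Calabi-Yau algebra of global dimension $d\geq 1$ over a field $k$ of characteristic $0$. For every finite subgroup $G$ of $\Aut_{\gr}(B)$, these conditions are equivalent:
\begin{itemize}
\item[(1)] $\gldim(B^G)=d$.
\item[(2)] The algebra $B^G$ is twisted Calabi-Yau.
\item[(3)] $B$ is projective as a right (equivalently, left) $B^G$-module.
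\end{itemize}
\end{mainA}

In \cite[Theorem 6.5]{Wei18} it is assumed in addition that $B_0\cong k^n$, that $G$ fixes the primitive idempotents of $B_0$, and that on each side all graded simple $B^G$-modules have the same projective dimension. To deal with the last assumption for preprojective algebras of type $\widetilde{A}$, \cite[Section 7]{Wei18} studies the generators and relations of the fixed ring. The types $\widetilde{D}$ and $\widetilde{E}$ are left open there. As we do not need the assumption, all types follow at once.

\begin{mainB}
Let $A$ be the preprojective algebra of an extended Dynkin quiver and let $G$ be a finite subgroup of $\Aut_{\gr}(A)$. Then $\gldim(A^G)=2$ if and only if $A^G$ is twisted Calabi-Yau, if and only if $A$ is projective over $A^G$.
\end{mainB}

The only earlier proof of the non-connected theorem known to us is the one in \cite{Wei18}, which has three separate ingredients. The implications (2)~$\Rightarrow$~(1) and (3)~$\Rightarrow$~(1) rest on the cohomological dimension of the noncommutative projective schemes of Artin and Zhang \cite{AZ94}. The implication (1)~$\Rightarrow$~(3) uses a change of rings spectral sequence for $\Tor$. Finally, (1)~$\Rightarrow$~(2) uses the descent of the $\chi$-condition to $B^G$ and a double $\Ext$ spectral sequence.

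We replace the first two ingredients by one observation, Lemma \ref{shift}. Dualizing a projective resolution of $B/B_{\geq m}$ gives an exact sequence
\[
0\longrightarrow B\longrightarrow Q^1\longrightarrow\cdots\longrightarrow Q^d\longrightarrow M\longrightarrow 0
\]
with $M$ finite dimensional. The $Q^j$ need not be projective over $B^G$. However, for large $m$ the relevant $\Ext$ groups of the $Q^j$ vanish in any internal degree fixed in advance, and this is all that dimension shifting requires. Thus a nonzero class in $\Ext^i_{B^G}(B,N)$ produces a nonzero class in $\Ext^{i+d}_{B^G}(M,N)$. This gives the formula
\[
\gldim(B^G)=\gldim(B)+\pdim_{B^G}(B),
\]
and hence (1)~$\Leftrightarrow$~(3). Applied to the averaging map $B\to B^G$, it gives (2)~$\Rightarrow$~(1). The third ingredient is replaced by the adjunction between $\Hom$ and $\otimes$.

Beyond textbook homological algebra, the proof of Theorem \ref{main} quotes one result. This is the translation, due to Reyes and Rogalski \cite{RR22}, of the twisted Calabi-Yau property into a condition on simple modules. It involves neither groups nor subrings, and \cite{Wei18} relies on it for the same purpose.

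Several of the ideas have precedents. The modules $\Ext^d_B(B/B_{\geq m},B)$ are the terms of the direct limit studied in \cite{AZ94} and \cite[Lemma 5.1]{Wei18}; we work with a single one of them and its resolution. That resolution is used much as Koszul complexes on high powers of parameters are used in commutative algebra, for instance in Hochster's work on direct summands \cite{Hoc83}. The formula above is of Auslander-Buchsbaum type; see \cite[Theorem 3.2]{Jor98} for the Auslander-Buchsbaum formula over connected algebras. For division algebras, Lauritzen and Thomsen \cite[Corollary 7.6]{LT26} recently showed by a different method that the twisted Calabi-Yau property passes to fixed rings.

\section{Preliminaries}\label{prelim}

We work over a field $k$ of characteristic $0$. Algebras are $\NN$-graded with finite dimensional graded pieces, and noetherian means left and right noetherian. This section fixes notation, states the criterion of Reyes and Rogalski and records two known lemmas, whose short proofs we include for completeness.

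The shift $M[s]$ of a graded module is given by $M[s]_j=M_{s+j}$. Let $\Lambda$ be a noetherian algebra. Its left, right and graded global dimensions agree (see \cite[Section 3]{RR22}) and are denoted by $\gldim(\Lambda)$. A finitely generated graded module $M$ has a resolution by finitely generated graded free modules. If $N$ is also finitely generated and graded, then $\Ext^q_\Lambda(M,N)$ is therefore a graded subquotient of a finite sum of shifts of $N$. In particular,
\begin{equation}\label{bounded}
\Ext^q_\Lambda(M[s],N)_t=\Ext^q_\Lambda(M,N)_{t-s}=0\qquad\text{for fixed $q,t$ and all $s\gg0$.}
\end{equation}

\begin{de}[{\cite[Definition 1.2]{RR22}}]
Put $\Lambda^e=\Lambda\otimes_k\Lambda^{\op}$. The algebra $\Lambda$ is \textit{twisted Calabi-Yau of dimension $d$} if it has a finite resolution by finitely generated projective $\Lambda^e$-modules, and $\Ext^i_{\Lambda^e}(\Lambda,\Lambda^e)$ is zero for $i\neq d$ and an invertible bimodule for $i=d$.
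\end{de}

This property holds for $\Lambda$ if and only if it holds for $\Lambda^{\op}$. In the next statement, the separability hypothesis of \cite{RR22} is omitted because it is automatic in characteristic $0$.

\begin{prop}[{\cite[Theorems 5.2 and 5.15]{RR22}}]\label{RR}
An algebra $\Lambda$ is twisted Calabi-Yau of dimension $d$ if and only if all of the following hold:
\begin{itemize}
\item[(a)] $\Lambda$ has graded global dimension $d$.
\item[(b)] $\Ext^i_\Lambda(S,\Lambda)=0$ for all $i\neq d$ and all graded simple right modules $S$.
\item[(c)] $\Ext^d_\Lambda(-,\Lambda)$ induces a bijection from the isomorphism classes of graded simple right modules to those of graded simple left modules.
\end{itemize}
\end{prop}

For $\Lambda_0\cong k^n$, conditions (b) and (c) form the generalized Gorenstein condition of \cite{Wei18}. If both sides are considered, (c) can be traded for a finiteness condition by the usual double dual argument; compare \cite[Section 5]{RR22} and \cite[Proposition 6.2]{Wei18}.

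\begin{lemma}\label{criterion}
A noetherian algebra $\Lambda$ is twisted Calabi-Yau of dimension $d$ if and only if $\gldim(\Lambda)=d$ and every finite dimensional graded left or right module $M$ satisfies
\begin{equation}\tag{$\ast$}\label{star}
\Ext^i_\Lambda(M,\Lambda)=0\ \text{ for } i\neq d,\qquad \dim_k\Ext^d_\Lambda(M,\Lambda)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
If $\Lambda$ is twisted Calabi-Yau of dimension $d$, apply Proposition \ref{RR} to $\Lambda$ and $\Lambda^{\op}$ and use induction on the length of $M$.

For the converse, write $E=\Ext^d_\Lambda(-,\Lambda)$ on either side. By \eqref{star}, $E$ is an exact contravariant functor between finite dimensional graded modules on opposite sides. Let $P_\bullet$ be a resolution of such a module $M$, of length at most $d$, by finitely generated graded projectives. By \eqref{star}, $\Hom_\Lambda(P_\bullet,\Lambda)$ is a projective resolution of $E(M)$. Dualizing again returns $P_\bullet$, so $E(E(M))\cong M$. Thus $E$ is exact and kills no simple module, which gives
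\[
\len M\leq\len E(M)\leq\len E(E(M))=\len M.
\]
Hence $E$ takes simple modules to simple modules, and it is bijective on isomorphism classes since $E(E(M))\cong M$. Now Proposition \ref{RR} applies.
\end{proof}

The second lemma is classical; see \cite[Corollaries 1.12 and 5.9]{Mon80}.

\begin{lemma}\label{fixed}
Let $B$ be a noetherian algebra, let $G$ be a finite subgroup of the group $\Aut_{\gr}(B)$ of graded automorphisms, and put $R=B^G$.
\begin{itemize}
\item[(a)] The map $\pi:B\to R$, $b\mapsto |G|^{-1}\sum_{g\in G}g(b)$, splits the inclusion of graded $(R,R)$-bimodules $R\subseteq B$.
\item[(b)] $R$ is noetherian, and $B$ is a finitely generated $R$-module on both sides.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), consider the noetherian right $B$-module $F=\bigoplus_{g\in G}B$ and the linear maps
\[
\varphi:B\to F,\quad x\mapsto (g(x))_g,\qquad\qquad
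\psi:F\to B,\quad (x_g)_g\mapsto \frac{1}{|G|}\sum_{g\in G}g^{-1}(x_g).
\]
They satisfy $\psi(\varphi(x)b)=x\pi(b)$. So every right $R$-submodule $N$ of $B$ can be recovered from the $B$-submodule $\varphi(N)B$ of $F$ as $N=\psi(\varphi(N)B)$. Therefore $B_R$ is noetherian, and so is its submodule $R_R$. The left side is symmetric.
\end{proof}

\section{Properties of the Fixed Ring}\label{properties}

In this section $B$ is a noetherian twisted Calabi-Yau algebra of dimension $d\geq1$, the group $G\subseteq\Aut_{\gr}(B)$ is finite, and $R=B^G$. We first prove the dimension shifting lemma. The three propositions after it make up the main theorem.

\begin{lemma}\label{shift}
Let $N$ be a finitely generated graded right $R$-module and let $i\geq 0$. If $\Ext^i_R(B,N)\neq0$, then $\Ext^{i+d}_R(M,N)\neq0$ for some finite dimensional graded right $R$-module $M$.
\end{lemma}

\begin{proof}
Pick $t$ with $\Ext^i_R(B,N)_t\neq0$. By Lemma \ref{fixed}(b) and \eqref{bounded}, there is $m\geq1$ with
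\begin{equation}\label{vanish}
\Ext^q_R(B[s],N)_t=0\qquad\text{for all } s\geq m \text{ and } i\leq q<i+d.
\end{equation}
The left $B$-module $B/B_{\geq m}$ has a resolution
\[
0\longrightarrow P_d\longrightarrow\cdots\longrightarrow P_1\longrightarrow B\longrightarrow B/B_{\geq m}\longrightarrow0
\]
in which $P_1,\ldots,P_d$ are finitely generated graded projectives living in degrees $\geq m$. Indeed, take $P_1,\ldots,P_{d-1}$ free on homogeneous generators of the successive kernels, and let $P_d$ be the last kernel, which is projective since $\gldim(B)=d$. Each $P_j$ is a graded direct summand of a finite sum of modules $B[-s]$ with $s\geq m$. So the right $B$-module $Q^j=\Hom_B(P_j,B)$ is a graded direct summand of a finite sum of modules $B[s]$ with $s\geq m$, and \eqref{vanish} holds with $Q^j$ in place of $B[s]$.

Now apply $\Hom_B(-,B)$ to the resolution. By \eqref{star} for $B$, we obtain an exact sequence of graded right $B$-modules
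\[
0\longrightarrow B\longrightarrow Q^1\longrightarrow\cdots\longrightarrow Q^d\longrightarrow M\longrightarrow0,
\]
where $M=\Ext^d_B(B/B_{\geq m},B)$ is finite dimensional. Restrict it to $R$ and cut it into short exact sequences $0\to K^{j-1}\to Q^j\to K^j\to0$ with $K^0=B$ and $K^d=M$. For $j=1,\ldots,d$, the long exact sequence contains
\[
0=\Ext^{i+j-1}_R(Q^j,N)_t\longrightarrow\Ext^{i+j-1}_R(K^{j-1},N)_t\longrightarrow\Ext^{i+j}_R(K^j,N)_t.
\]
The composition of these $d$ injections embeds $\Ext^i_R(B,N)_t\neq 0$ into $\Ext^{i+d}_R(M,N)_t$.
\end{proof}

The first consequence computes the global dimension of the fixed ring, whether it is finite or not.

\begin{prop}\label{formula}
$\gldim(R)=d+\pdim(B_R)=d+\pdim({}_RB)$.
\end{prop}

\begin{proof}
By symmetry it suffices to treat $p=\pdim(B_R)$. For every integer $i$ with $0\leq i\leq p$ there is a finitely generated graded module $N$ with $\Ext^i_R(B,N)\neq0$, namely the $i$-th syzygy of $B_R$ in a resolution by finitely generated graded free modules. Lemma \ref{shift} gives $\gldim(R)\geq d+i$. Hence $\gldim(R)\geq d+p$.

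The other inequality is the standard change of rings estimate. By Lemma \ref{fixed}(a), every right $R$-module $X$ is a direct summand of $X\otimes_RB$. The latter has a resolution of length at most $d$ by projective $B$-modules, each of projective dimension at most $p$ over $R$. Thus $\pdim(X_R)\leq d+p$.
\end{proof}

Next we apply the same lemma to the averaging map.

\begin{prop}\label{samedim}
If $R$ is twisted Calabi-Yau, then $\gldim(R)=d$.
\end{prop}

\begin{proof}
Since $0\neq\pi\in\Hom_R(B,R)$, Lemma \ref{shift} with $i=0$ and $N=R$ provides a finite dimensional graded module $M$ with $\Ext^d_R(M,R)\neq0$. By Lemma \ref{criterion} for $R$, the group $\Ext^q_R(M,R)$ vanishes unless $q=\gldim(R)$.
\end{proof}

For the converse, we already know that $B$ is projective over $R$, and this lets $R$ inherit \eqref{star} directly from $B$.

\begin{prop}\label{descent}
If $\gldim(R)=d$, then $R$ is twisted Calabi-Yau.
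\end{prop}

\begin{proof}
By Lemma \ref{fixed}(b) and Proposition \ref{formula}, $B$ is a finitely generated projective $R$-module on both sides. Let $M$ be a finite dimensional graded right $R$-module with projective resolution $P_\bullet$. Then $M\otimes_RB$ is a finite dimensional graded $B$-module with projective resolution $P_\bullet\otimes_RB$. The adjunction $\Hom_R(P_\bullet,B)\cong\Hom_B(P_\bullet\otimes_RB,B)$ yields
\[
\Ext^i_R(M,B)\cong\Ext^i_B(M\otimes_RB,B).
\]
By \eqref{star} for $B$, this space is zero for $i\neq d$ and finite dimensional for $i=d$. The same is true of $\Ext^i_R(M,R)$, which is a direct summand of it by Lemma \ref{fixed}(a). Left modules are treated symmetrically, and Lemma \ref{criterion} completes the proof.
\end{proof}

\section{The main theorem}

It remains to assemble the propositions of Section \ref{properties}. The conventions of Section \ref{prelim} stay in force.

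\begin{thm}\label{main}
Let $B$ be a noetherian twisted Calabi-Yau algebra of global dimension $d\geq 1$. For every finite subgroup $G$ of $\Aut_{\gr}(B)$, these conditions are equivalent:
\begin{itemize}
\item[(1)] $\gldim(B^G)=d$.
\item[(2)] The algebra $B^G$ is twisted Calabi-Yau.
\item[(3)] $B$ is projective as a right (equivalently, left) $B^G$-module.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{criterion}, $B$ is twisted Calabi-Yau of dimension $d$. Proposition \ref{formula} shows that (1) is equivalent to either version of (3). Propositions \ref{samedim} and \ref{descent} show that (1) is equivalent to (2).
\end{proof}

\begin{rem}
When these conditions hold, every graded simple $B^G$-module has projective dimension $d$ by Proposition \ref{RR}. So the hypothesis on simple modules in \cite[Theorem 6.5]{Wei18} follows from each of (1), (2) and (3).
\end{rem}

\begin{rem}
The group enters only through Lemma \ref{fixed}. Hence Proposition \ref{formula} and Theorem \ref{main} hold with $B^G$ replaced by any noetherian graded subalgebra $R$ which is a graded $(R,R)$-bimodule summand of $B$ and over which $B$ is finitely generated on both sides.
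\end{rem}

\section{The main theorem for preprojective algebras}

Finally, let $Q$ be an extended Dynkin quiver of type $\widetilde{A}$, $\widetilde{D}$ or $\widetilde{E}$ with arrow set $Q_1$. Its double $\bar Q$ has an additional reverse arrow $\alpha^\ast$ for each $\alpha\in Q_1$. We grade the preprojective algebra
\[
A=\Pi_Q(k)=k\bar Q\Big/\Big(\sum_{\alpha\in Q_1}(\alpha\alpha^\ast-\alpha^\ast\alpha)\Big)
\]
by path length. The following contains \cite[Theorem 7.7]{Wei18}, where $Q$ has type $\widetilde{A}$ and $G$ fixes the vertices. It also gives the extension to types $\widetilde{D}$ and $\widetilde{E}$ anticipated there.

\begin{thm}\label{preproj}
Let $A$ be the preprojective algebra of an extended Dynkin quiver and let $G$ be a finite subgroup of $\Aut_{\gr}(A)$. Then $\gldim(A^G)=2$ if and only if $A^G$ is twisted Calabi-Yau, if and only if $A$ is projective over $A^G$.
\end{thm}

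\begin{proof}
The algebra $A$ is noetherian by \cite[Theorem 6.5]{BGL87}. It is Calabi-Yau of dimension $2$, as is the preprojective algebra of every connected non-Dynkin quiver (\cite{CBK22}; see also \cite[Theorem 3.2]{Boc08}). Apply Theorem \ref{main} with $d=2$.
\end{proof}

\end{document}
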